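\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newcommand{\ra}{\rightarrow}
\newcommand{\phibar}{{\overline{\phi}}}
\newcommand{\psibar}{{\overline{\psi}}}
\newcommand{\thetabar}{{\overline{\theta}}}
\newcommand{\Hbb}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\alphas}{\boldsymbol{\alpha}}
\newcommand{\betas}{\boldsymbol{\beta}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\HF}{\widehat{\mathrm{HF}}}
\newcommand{\CF}{\widehat{\mathrm{CF}}}
\newcommand{\HFK}{\widehat{\mathrm{HFK}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[A direct approach to the surgery formula]{A direct approach to the combinatorial surgery formula in Heegaard Floer homology}
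\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Heegaard Floer homology, surgery formula, nice diagram}

\begin{abstract}
We show that Eftekhary's complex for $p/q$-surgery on a knot in a homology sphere, when formed from suitable knot Floer chain complexes, is itself the Floer complex of a Heegaard diagram for the surgered manifold. No gluing theorem is needed. The formula as originally stated, with homology groups in place of the chain complexes, is false. We give counterexamples for every positive slope, and prove the formula for all knots once two missing families of arrows are added.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Ef}, Eftekhary deduced from his splicing formula a description of $\HF$ for rational surgeries. Here we read such a description directly off a Heegaard diagram, and correct it along the way. Let $K$ be a knot in a homology sphere $Y$. Write $Y_r$ for the result of $r$-surgery and $K_r\subset Y_r$ for the core of the new solid torus. For $\bullet\in\{\infty,1,0\}$ put $\Hbb_\bullet=\HFK(Y_\bullet,K_\bullet)$. All Floer groups are regarded as ungraded vector spaces over $\Z/2\Z$.

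Take a Heegaard diagram $(\Sigma,\alphas,\betas_0)$ of genus $g$ for the knot complement, where $\betas_0=\{\beta_1,\dots,\beta_{g-1}\}$. Compressing $\Sigma$ along $\betas_0$ gives the boundary torus $T$. Draw curves $\lambda_\infty,\lambda_1,\lambda_0\subset\Sigma-\betas_0$ of slopes $\infty,1,0$ which meet only at one point $z$. They cut a small disk $U$ about $z$ into six sectors. Clockwise from the north, we label these
\[
\phi,\quad\psi,\quad v,\quad\phibar,\quad\psibar,\quad u,
\]
as in Figure~\ref{fig}. The letters $u$ and $v$ stand for basepoints. The Floer complex $(C_\bullet,\partial)$ of $(\Sigma,\alphas,\betas_0\cup\{\lambda_\bullet\},u,v)$ has homology $\Hbb_\bullet$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.1,font=\small]
\draw[dotted] (0,0) circle (1.5);
\draw[thick] (0:1.5)--(180:1.5);
\draw[thick] (45:1.5)--(225:1.5);
\draw[thick] (90:1.5)--(270:1.5);
\node at (90:1.75) {$\lambda_\infty$};
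\node at (45:1.8) {$\lambda_1$};
\node at (0:1.8) {$\lambda_0$};
\node at (67.5:1.1) {$\phi$};
\node at (22.5:1.1) {$\psi$};
\node at (247.5:1.1) {$\phibar$};
\node at (202.5:1.1) {$\psibar$};
\node at (135:0.9) {$u$};
\node at (315:0.9) {$v$};
\begin{scope}[xshift=5.2cm]
\draw[dotted] (0,0) circle (1.5);
\foreach \a/\b/\r in {90/57/0.6,45/-7/0.35,33/7/0.8,213/187/0.8,225/173/0.35,237/270/0.6}
  \draw[thick] (\a:1.5) .. controls (\a:\r) and (\b:\r) .. (\b:1.5);
\foreach \a/\n in {90/1,270/1,57/1,45/2,33/3,213/1,225/2,237/3,-7/1,7/2,187/1,173/2}
  \node at (\a:1.7) {\scriptsize\n};
\fill (0,0) circle (1.2pt) node[above left] {$z$};
\end{scope}
\end{tikzpicture}
\caption{Left: the six sectors of $U$. Right: the curve $\gamma$ of Section~\ref{sec:curve} inside $U$, for $p/q=2/1$.}\label{fig}
\end{figure}

Each of the other four sectors is a quadrant between $\lambda_\bullet$ and $\lambda_\star$, where $(\bullet,\star)$ is $(\infty,1)$ or $(1,0)$. Counting holomorphic triangles, with the remaining three quadrants punctured, gives the chain maps of \cite{Ef}:
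\[
\phi,\phibar:C_\infty\ra C_1,\qquad \psi,\psibar:C_1\ra C_0.
\]
We orient $\Sigma$ so that the arrows point this way, as they do in \cite{Ef}. The other orientation transposes every map and changes no dimension.

For coprime positive integers $p,q$, take copies of the three complexes and set
\[
C=\bigoplus_{i=1}^{q}C_\infty(i)\ \oplus\ \bigoplus_{k=1}^{p+q}C_1(k)\ \oplus\ \bigoplus_{j=1}^{p}C_0(j).
\]
Let $d$ be the sum of the arrows
\begin{equation}\label{eq:arrows}
\begin{aligned}
&\phi:C_\infty(i)\ra C_1(i), &&\phibar:C_\infty(i)\ra C_1(i+p) &&(1\le i\le q),\\
&\psi:C_1(j+q)\ra C_0(j), &&\psibar:C_1(j)\ra C_0(j) &&(1\le j\le p).
\end{aligned}
\end{equation}
Define $(\Hbb,d)$ in the same way from the groups $\Hbb_\bullet$ and the induced maps $\phi_*,\phibar_*,\psi_*,\psibar_*$. Theorem~1.1 of \cite{Ef}, where the last arrow is misprinted as $\phibar$, asserts that $H_*(\Hbb,d)\cong\HF(Y_{p/q})$.

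\emph{This assertion is false, so it cannot be proved as it stands.} Let $K$ be the core of $(-1)$-surgery on the torus knot $T_{4,5}$, and let $p=q=1$. Then $Y_1=S^3$, while $\dim\Hbb_1=7$ and $\dim\Hbb_\infty\ge23$ (see Section~\ref{sec:example}). Whatever the four maps are, $H_*(\Hbb,d)$ has dimension at least $23-2\cdot7=9$, instead of $1$.

The formula does hold, for all knots and all positive slopes, if one either keeps the chain complexes or adds two families of arrows.

\begin{thm}\label{thm:main}
Let $K$ be a knot in a homology sphere $Y$. There is a diagram as above for which $\psibar\phi=\psi\phibar=0$ and the following hold for all coprime positive integers $p,q$.

\textup{(a)} The complex $(C,\partial+d)$ is isomorphic to the complex $\CF$ of a Heegaard diagram for $Y_{p/q}$. In particular, its homology is $\HF(Y_{p/q})$.

\textup{(b)} Let $\theta,\thetabar:\Hbb_\infty\ra\Hbb_0$ be any linear maps which induce, respectively,
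\begin{equation}\label{eq:theta}
\begin{aligned}
&\Ker\phi_*\ra\Coker\psibar_*, &&[x]\mapsto[\psibar y] &&\text{where }\partial y=\phi x,\\
&\Ker\phibar_*\ra\Coker\psi_*, &&[x]\mapsto[\psi y] &&\text{where }\partial y=\phibar x.
\end{aligned}
\end{equation}
Then $\HF(Y_{p/q})\cong H_*(\Hbb,d+d')$, where $d'$ is the sum of the arrows
\[
\begin{aligned}
&\theta:\Hbb_\infty(k)\ra\Hbb_0(k) &&\big(1\le k\le\min(p,q)\big),\\
&\thetabar:\Hbb_\infty(k-p)\ra\Hbb_0(k-q) &&\big(\max(p,q)<k\le p+q\big).
\end{aligned}
\]
\end{thm}

Corollary~\ref{cor} says exactly when $d'$ may be dropped. For the proof, we draw one strand parallel to $\lambda_\bullet$ for each copy of $C_\bullet$, and one arc in $U$ for each arrow of \eqref{eq:arrows}. These form a simple closed curve of slope $p/q$, and an Euler measure count shows that its Floer complex is $(C,\partial+d)$.

Surgery formulas in terms of the filtered knot complex are due to Ozsv\'ath and Szab\'o \cite{OS-Z,OS-Q}. The shape of \eqref{eq:arrows}, the maps \eqref{eq:theta}, and the use in this problem of the nice diagrams of Sarkar and Wang \cite{SW} come from \cite{Ef}. The argument there applies a splicing formula to an auxiliary diagram in a lens space, simplifies the result, and then takes the maps \eqref{eq:theta} to be zero, which is the error. It is written out for $q=1$. Terms like $\theta$ and $\thetabar$ do occur in Eftekhary's revised splicing formula \cite{Ef-splicing}, but we know of no earlier correction of the surgery formula.

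Dehn fillings can also be computed from the pairing theorems of bordered Floer homology \cite{LOT,Zar,HRW}. Our count of polygons is in the spirit of the proof of the pairing theorem by nice diagrams \cite[Chapter~8]{LOT}, and the immersed curves of \cite{HRW} suggested the counterexample. The proof below uses no splicing or pairing theorem, no auxiliary diagram and no exact triangle, and it treats all slopes at once. Beyond the foundations of the theory, it needs two general facts about nice diagrams and the index formula. The treatment of triangles in Section~\ref{sec:triangles} adapts an argument of Lipshitz, Manolescu and Wang \cite{LMW} and of Sarkar \cite{Sar}.

\section{Special diagrams for a knot complement}\label{sec:special}

A \emph{region} of a diagram is a component of the complement of its curves. The Euler measure $e$ is additive on domains, and equals $1-n/4$ for a disk with $n$ convex corners. A Heegaard diagram is \emph{nice} if every region without a basepoint is a bigon or a rectangle. We use the following results.

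\begin{itemize}
\item[(N1)] In a nice admissible diagram, an index one domain which avoids the basepoints and has a holomorphic representative is an embedded bigon or rectangle. It is also \emph{empty}: no coordinate of either generator lies in its interior. Conversely, each such polygon contributes $1$ to the differential \cite[Theorems~3.3 and 3.4]{SW}.
\item[(N2)] Any bordered Heegaard diagram can be changed by Heegaard moves so that each region not containing the basepoint is a disk with at most four corners \cite[Proposition~8.2]{LOT}. This is the Sarkar--Wang algorithm on a surface with boundary.
\end{itemize}

Call $(\Sigma,\alphas,\betas_0,\lambda_\infty,\lambda_1,\lambda_0)$ \emph{special} if each region containing neither $u$ nor $v$ is either a bigon or rectangle disjoint from $U$, or a triangle with one corner at $z$.

\begin{lem}\label{lem:special}
Heegaard moves away from $U$ make the diagram special. The diagrams defining $C_\infty$, $C_1$ and $C_0$ are then nice and admissible.
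\end{lem}

\begin{proof}
Forget $\lambda_1$. Apply (N2) to $\Sigma-U$, with arcs $\lambda_\infty,\lambda_0$ and with the basepoint in the quadrant of $u$. (The roles of $\alpha$ and $\beta$ in \cite{LOT} are exchanged.) When $U$ is put back, each region not containing $u$ is a bigon, a rectangle, or a triangle at $z$.

Now redraw $\lambda_1$. Starting from $z$, follow the east side of $\lambda_\infty$ northwards until just before it returns to $U$. Then turn east, and follow the south side of $\lambda_0$ back to $z$. The thin strip between $\lambda_1$ and $\lambda_\infty\cup\lambda_0$ is cut by $\alphas$ into rectangles, triangles at its ends, and one piece containing $v$. What remains of each old region has the same shape as before, except that a triangle in the quadrant of $v$ loses its corner and becomes a bigon. So the diagram is special.

If two of the three curves $\lambda_\bullet$ are erased, a region without basepoints is a union of bigons and rectangles, so it has $e\ge0$. It has a corner, since otherwise it would be bounded by $\alpha$-curves alone, whereas $\Sigma-\alphas$ is connected. It is therefore a bigon or a rectangle. Finally, a periodic domain avoiding $u$ and $v$ has no $\lambda_\bullet$ in its boundary, so it vanishes because $H_2(Y-K;\Z)=0$.
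\end{proof}

Heegaard moves away from $U$ induce isomorphisms of the groups $\Hbb_\bullet$ which commute with the four maps, by the usual invariance of triangle maps (\cite[Section~8]{OS-3mfld}; see also \cite[Section~3.2]{Ef-splicing}). We therefore fix the special diagram just constructed.

Let $f\in\{\phi,\phibar,\psi,\psibar\}$ be a sector between $\lambda_\bullet$ and $\lambda_\star$, and let $\x\in C_\bullet$ and $\y\in C_\star$ be generators with the same coordinates on $\betas_0$. An \emph{$f$-triangle} from $\x$ to $\y$ is an embedded triangle in $\Sigma$, with convex corners and with sides on $\lambda_\bullet$, $\lambda_\star$ and an $\alpha$-curve, such that
\begin{itemize}
\item its vertices are $z$ and the coordinates of $\x$ and $\y$ on $\lambda_\bullet$ and $\lambda_\star$;
\item it meets $U$ exactly in the sector $f$, and contains no other coordinate of $\x$.
\end{itemize}
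In the next section, $f:C_\bullet\ra C_\star$ denotes the map which counts $f$-triangles. In Section~\ref{sec:triangles} we check that this is the holomorphic triangle map.

\section{A diagram for the surgered manifold}\label{sec:curve}

Outside $U$, replace the three curves by close parallel strands:
\[
\begin{array}{ll}
\lambda_\infty(1),\dots,\lambda_\infty(q), &\text{numbered from east to west},\\
\lambda_1(1),\dots,\lambda_1(p+q), &\text{numbered from northwest to southeast},\\
\lambda_0(1),\dots,\lambda_0(p), &\text{numbered from south to north}.
\end{array}
\]
Each arrow of \eqref{eq:arrows} names two strands and a sector. Join the ends of these strands which border that sector by an arc in $U$. Every end is used once. The arcs are disjoint and form four nested families, one for each sector, around a central piece of $U$ containing $z$, $u$ and $v$ (Figure~\ref{fig}). Let $\gamma$ be the union of the strands and the arcs.

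Orient the copies of $\lambda_1$ to the northeast, those of $\lambda_\infty$ to the south, and those of $\lambda_0$ to the west. This orients $\gamma$, and \emph{all arcs in one family point the same way}. After $\lambda_1(k)$, the next copy of $\lambda_1$ along $\gamma$ is $\lambda_1(k+q)$ if $k\le p$, and $\lambda_1(k-p)$ if $k>p$. This is addition of $q$ modulo $p+q$, so $\gamma$ is connected. In terms of the meridian $\mu$ and the longitude $\lambda$, its class in $T$ is
\[
(p+q)(\mu+\lambda)-q\mu-p\lambda=p\mu+q\lambda .
\]
Thus $\mathcal H=(\Sigma,\alphas,\betas_0\cup\{\gamma\},z)$ is a Heegaard diagram for $Y_{p/q}$. It is admissible, since $Y_{p/q}$ is a rational homology sphere.

The diagram $\mathcal H$ is also nice. The old regions containing $u$ or $v$ are now joined to $z$. The old bigons and rectangles keep their shape, and the old triangles become bigons. No gap between adjacent strands closes up into an annulus, since $T-\gamma$ is connected. So $\alphas$ cuts the gaps into rectangles, apart from end pieces which open into the region of $z$.

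\begin{prop}\label{prop:chain}
$\CF(\mathcal H)=(C,\partial+d)$.
\end{prop}

\begin{proof}
A generator of $\mathcal H$ has exactly one coordinate on $\gamma$. The generators for which it lies on the strand $\lambda_\bullet(i)$ are those of $C_\bullet(i)$. So the two vector spaces agree.

By (N1), the differential counts empty embedded bigons and rectangles $D$ avoiding $z$. At most one side of $D$ lies on $\gamma$. Let $N$ be the number of arcs of $\gamma\cap U$ contained in $\partial D$. We claim that $N\le1$.

Walk from $z$ to $\partial U$ across one of the four families. The multiplicity of $D$ starts at $0$, and changes by $\pm1$ at each arc lying in $\partial D$. All these changes have the same sign, because the arcs point the same way. Hence the multiplicity of the region where the walk ends is the number of arcs of this family in $\partial D$. If this number is nonzero, the region does not contain $z$, so it is the bigon which came from the triangle at that sector. All regions in $D$ have $e\ge0$. Summing over the four families gives
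\[
N/2\le e(D)\le 1/2 .
\]
So $N\le1$, and $D$ is a bigon if $N=1$.

If $N=0$, then $D$ is disjoint from $U$ and its two generators use the same strand $\lambda_\bullet(i)$. These polygons are exactly those counted by $\partial$ in $C_\bullet(i)$.

If $N=1$, let $c$ be the arc, and $f$ its family. The side of $D$ on $\gamma$ consists of $c$ and a piece of each of the two strands which $c$ joins. Moreover, $D\cap U$ is the part of $U$ which $c$ separates from $z$. Move the two strands back onto $\lambda_\bullet$ and $\lambda_\star$, and pull $c$ into a corner at $z$. This turns $D$ into an $f$-triangle. Conversely, rounding the corner of any $f$-triangle along $c$ gives such a bigon. So the bigons through $c$ contribute exactly the arrow of \eqref{eq:arrows} for which $c$ was drawn.
\end{proof}

In particular $(\partial+d)^2=0$. For $p/q=2/1$, the components of this equation from $C_\infty(1)$ to $C_0(1)$ and to $C_0(2)$ read $\psibar\phi=0$ and $\psi\phibar=0$.

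\section{Holomorphic triangles}\label{sec:triangles}

Let $\beta_i'$ be a small Hamiltonian translate of $\beta_i$. The two curves bound two thin bigons, which both start at the intersection point $t_i$ of higher degree. We identify intersection points on $\beta_i'$ with the nearest ones on $\beta_i$. The holomorphic triangle map of a sector $f$ counts index zero triangles for
\[
(\Sigma,\ \alphas,\ \betas_0\cup\{\lambda_\bullet\},\ \betas_0'\cup\{\lambda_\star\})
\]
which have a vertex at $\{t_1,\dots,t_{g-1},z\}$ and avoid the three punctured quadrants. The periodic domains avoiding the punctures are spanned by the differences of the paired thin bigons, so this triple is admissible.

Recall from \cite[Theorem~4.1]{Sar} that a Whitney $n$-gon in $\Sym^g(\Sigma)$, with domain $D$ and intersection number $\iota$ with the diagonal, has index
\begin{equation}\label{eq:index}
\iota+2e(D)-g(n-2)/2 .
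\end{equation}

\begin{lem}\label{lem:triangles}
The holomorphic triangle map of the sector $f$ counts $f$-triangles.
\end{lem}

\begin{proof}
Use the complex structure on $\Sym^g(\Sigma)$ induced from $\Sigma$. Let $w$ be a possibly broken holomorphic triangle of index zero as above, starting at $\x$, with domain $D\ge0$. It has no sphere or boundary bubbles, as these would cover the punctures. The multiplicity of $D$ is $1$ on the sector $f$ and $0$ on the rest of $U$.

Collapsing the thin bigons turns $D$ into a nonnegative domain $\overline D$ of the special diagram. It avoids $u$ and $v$ and contains a triangle, so $e(\overline D)\ge1/4$. Each point of $\beta_i\cap\beta_i'$ contributes to $e(D)-e(\overline D)$ a quarter of the following number: the sum of the multiplicities in its two thin quadrants, minus the sum in the other two. This number is $1$ at the vertex $t_i$ and $0$ at the other point. Hence
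\[
e(D)=e(\overline D)+(g-1)/4\ge g/4 .
\]
By positivity of intersections $\iota\ge0$, so \eqref{eq:index} forces $\iota=0$ and $e(D)=g/4$.

Every component of $w$ thus misses the diagonal, and splits into $g$ holomorphic maps to $\Sigma$. We obtain $g$ triangles, and perhaps some nonconstant bigons. By the Riemann--Hurwitz formula, such a bigon has $e\ge1/2$. A triangle has $e\ge1/4$, with equality only if it is immersed with convex corners. So $w$ is unbroken, and consists of $g$ such immersed triangles $w_1,\dots,w_g$, with vertices at $t_1,\dots,t_{g-1},z$ respectively.

For $i<g$, the triangle $w_i$ starts in a thin quadrant at $t_i$, and two of its sides follow the edges of a thin bigon. These sides cannot meet again at the far tip, so $w_i$ ends on an $\alpha$-arc across the bigon. It is therefore the unique thin triangle from $t_i$ to the coordinate $x_i\in\beta_i$ of $\x$. Shrink $w_i$ within itself to the constant map at $x_i$, keeping its $\alpha$-side on its $\alpha$-curve. During this homotopy it never agrees with $w_g$ at a boundary point of the source. So the number of points where $w_i$ and $w_g$ agree is the multiplicity of $w_g$ at $x_i$. Thus $\iota=0$ says precisely that $w_g$ misses $x_1,\dots,x_{g-1}$.

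Rounding the corner of $w_g$ at $z$ now gives an immersed bigon in $\mathcal H$ which misses the other coordinates. It has a holomorphic representative by the Riemann mapping theorem, and index one by \eqref{eq:index}. By (N1) it is embedded. So $w_g$ is an $f$-triangle.

Conversely, an $f$-triangle and the $g-1$ thin triangles each have a unique holomorphic parametrization. Together they give a triangle with $\iota=0$ and index zero. It is regular, because its linearized operator is a sum of index zero Cauchy--Riemann operators on line bundles over a disk. Broken triangles have been excluded, so by Gromov compactness the count is the same for every nearby generic almost complex structure.
\end{proof}

Proposition~\ref{prop:chain} and Lemma~\ref{lem:triangles} prove Theorem~\ref{thm:main}(a).

\section{Passing to homology}\label{sec:algebra}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
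The maps \eqref{eq:theta} are well defined because $\psibar\phi=\psi\phibar=0$. Split each $C_\bullet$ as the sum of $\Hbb_\bullet$ and an acyclic complex. Let $\sigma$ and $\pi$ be the inclusion of $\Hbb_\bullet$ and the projection onto it. Let $h$ be a contraction of the acyclic summand with $h^2=0$, so that $1+\sigma\pi=\partial h+h\partial$. Cancelling the acyclic summands in $(C,\partial+d)$ leaves $\Hbb$ with the differential
\[
\pi d\sigma+\pi dhd\sigma+\pi dhdhd\sigma+\cdots .
\]
Only two terms survive, since $d$ moves along $\infty\ra1\ra0$. The first is the differential $d$ of $\Hbb$. The second is a sum over paths of two arrows in \eqref{eq:arrows}. These are
\[
C_\infty(k)\xrightarrow{\phi}C_1(k)\xrightarrow{\psibar}C_0(k)
\qquad\text{and}\qquad
C_\infty(k-p)\xrightarrow{\phibar}C_1(k)\xrightarrow{\psi}C_0(k-q),
\]
for $k\le\min(p,q)$ and $k>\max(p,q)$ respectively. So the second term is $d'$, with $\theta=\pi\psibar h\phi\sigma$ and $\thetabar=\pi\psi h\phibar\sigma$. These maps induce \eqref{eq:theta}, since $\partial h$ is the identity on boundaries.

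Any other choice of $\theta$ differs from this one by a map sending $\Ker\phi_*$ into the image of $\psibar_*$. Such a map has the form $\psibar_*a+b\phi_*$, with $a:\Hbb_\infty\ra\Hbb_1$ and $b:\Hbb_1\ra\Hbb_0$. For $k\le\min(p,q)$, the only arrows at $\Hbb_1(k)$ are the two displayed above. Conjugating the differential by $1+a$ and by $1+b$, with $a$ and $b$ placed along these two arrows, therefore adds $\psibar_*a+b\phi_*$ to the $k$-th copy of $\theta$ and changes nothing else. The same argument applies to $\thetabar$.
\end{proof}

Write $(\Hbb,d)$ as $\Hbb_\infty^{\,q}\xrightarrow{\Phi}\Hbb_1^{\,p+q}\xrightarrow{\Psi}\Hbb_0^{\,p}$.

\begin{cor}\label{cor}
For every $K$ and all coprime $p,q>0$,
\[
\dim H_*(\Hbb,d)=\dim\HF(Y_{p/q})+2\rank\big(d':\Ker\Phi\ra\Coker\Psi\big).
\]
Thus the formula of \cite{Ef} holds exactly when this rank is zero. In particular, it holds for all positive slopes if $\phi_*+\phibar_*$ is injective or $\psi_*+\psibar_*$ is surjective.
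\end{cor}

\begin{proof}
The displayed map is the only differential after $d$ in the spectral sequence of the three-step filtration of $(\Hbb,d+d')$. For the last claim, record the number of each copy as a power of a variable $t$. Then $\Phi$ is multiplication by $\phi_*+t^p\phibar_*$, and the transpose of $\Psi$ is multiplication by the transpose of $\psibar_*+t^q\psi_*$. A polynomial matrix which is injective at $t=1$ is injective.
\end{proof}

The first map in \eqref{eq:theta}, taken to be zero in \cite[Section~4]{Ef}, is in fact an isomorphism. In the diagram of Lemma~\ref{lem:special}, the generators of $C_1$ correspond to those of $C_\infty$ together with those of $C_0$. The $\phi$-triangles and $\psibar$-triangles are confined to the thin strip, since they cannot pass $v$. So $\phi$ is the inclusion of the first set of generators, $\psibar$ is the projection onto the second, and
\begin{equation}\label{eq:ses}
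0\ra C_\infty\xrightarrow{\phi}C_1\xrightarrow{\psibar}C_0\ra0
\end{equation}
is exact. The map in question inverts the isomorphism $\Coker\psibar_*\ra\Ker\phi_*$ given by the connecting homomorphism.

\section{Counterexamples to the uncorrected formula}\label{sec:example}

Let $J\subset S^3$ be the positive torus knot $T_{n,n+1}$, with $n\ge2$, and put $m=2g(J)-1=n^2-n-1$. This knot has a positive lens space surgery. Hence $\dim\HFK(S^3,J)$ is the number of nonzero coefficients of its Alexander polynomial \cite[Theorem~1.2]{OS-lens}, which is $2n-1$. For the same reason, the rank formula of \cite[Proposition~9.6]{OS-Q} reads
\begin{equation}\label{eq:rank}
\dim\HF(S^3_{a/b}(J))=|a-mb|+m|b|\qquad(a\ne0,\ \gcd(a,b)=1).
\end{equation}

Let $K$ be the core of the surgery in the homology sphere $Y=S^3_{-1}(J)$. Its meridian is $\mu_J-\lambda_J$ and its longitude is $\lambda_J$. So $Y_{p/q}=S^3_{p/(q-p)}(J)$, and $(Y_1,K_1)=(S^3,J)$. There is a spectral sequence from $\HFK(Y,K)$ to $\HF(Y)$ \cite{OS-knot}. Writing $h_\bullet=\dim\Hbb_\bullet$, we obtain
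\[
h_1=2n-1,\qquad h_\infty\ge\dim\HF(Y)=2m+1 .
\]

\begin{thm}
For $n=4$ and $p=q=1$ we have $\dim H_*(\Hbb,d)\ge9$, while $\dim\HF(Y_1)=1$. For any coprime $p,q>0$ we have $\dim H_*(\Hbb,d)>\dim\HF(Y_{p/q})$ once $n$ is large.
\end{thm}

\begin{proof}
For $n=4$ we have $h_1=7$ and $h_\infty\ge23$. When $p=q=1$, the summand $\Ker\Phi$ of $H_*(\Hbb,d)$ has dimension at least $h_\infty-2h_1\ge9$, and $Y_1=S^3$.

In general, \eqref{eq:ses} gives $h_0\ge h_\infty-h_1$. Hence
\[
\dim H_*(\Hbb,d)\ge qh_\infty-(p+q)h_1+ph_0\ge(p+q)(h_\infty-2h_1)\ge(p+q)(2m-4n+3).
\]
On the other hand, $\dim\HF(Y_{p/q})\le p+2m|p-q|$ by \eqref{eq:rank}. Since $|p-q|<p+q$ and $m$ grows quadratically in $n$, the first bound eventually exceeds the second.
\end{proof}

If the opposite sign convention is used for slopes, the mirror images of these knots serve instead.

\end{document}
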